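\documentclass[reqno,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{oss}[lem]{Remark}

\newcommand{\mC}{\mathbb C}
\newcommand{\mN}{\mathbb N}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calO}{\mathcal O}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ent}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\begin{document}

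\title{Tree modules and contractions of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ringel asked whether every positive root of a quiver is the dimension vector of an indecomposable tree module. Let $J$ be any set of vertices of an acyclic quiver, and let $X$ be a complex representation which is generated outside $J$ and becomes a brick when the paths through $J$ are contracted. We prove that the answer is positive on the whole orbit of $\dim X$ under the parabolic subgroup $W_J$ of the Weyl group. Nothing is assumed on the subquiver $J$. The general case of the question is not settled here.
\end{abstract}

\maketitle

In \cite{Ri2} Ringel proved that exceptional representations of a quiver are tree modules, and in \cite[Problem 9]{Ri3} he asked whether there is an indecomposable tree module for every positive root. Weist answered the question for generalized Kronecker quivers \cite{We1}, and then for isotropic roots and imaginary Schur roots \cite{We2}. Wiedemann \cite{Wi1} treated the real roots of a family of quivers with three vertices. Other constructions for non-Schur roots are given in \cite{We3,FW}.

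The natural way to go beyond Schur roots is to use the Weyl group. The universal extension functor \cite{Ri1} of an exceptional module $S$ realizes a reflection and preserves indecomposable tree modules \cite{Wi1,We2}, but it applies only to modules $Z$ with $\Hom(S,Z)=\Hom(Z,S)=0$. This leaves two difficulties. The condition may hold for the general representation of a given dimension and fail for all tree modules (Remark \ref{oss:example}). It may also fail at a later reflection: even real roots cannot all be reached by these functors \cite{Wi2}.

We overcome both difficulties inside a parabolic subgroup. Let $Q$ be a finite quiver without oriented cycles, $J$ a set of vertices, and $W_J$ the group generated by the reflections $s_j$, $j\in J$. If $X$ is a representation, we write $eX$ for the representation obtained by forgetting the spaces $X_j$, $j\in J$, and keeping the maps along the paths which cross $J$. We work over $\mC$.

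\begin{teo}\label{teo:main}
Let $\gamma$ be a dimension vector such that $\langle\gamma,e_j\rangle\le0$ for all $j\in J$. Suppose that $eX$ is a brick for some representation $X$ of dimension $\gamma$. Then for every $w\in W_J$ there is an indecomposable tree module of dimension $w\gamma$.
\end{teo}

\begin{cor}\label{cor:main}
Let $\gamma$ be a Schur root and let $J$ be the set of vertices $j$ with $\langle\gamma,e_j\rangle\le0$ and $\langle e_j,\gamma\rangle\le0$. Then every root in $W_J\gamma$ is the dimension vector of an indecomposable tree module.
\end{cor}

This is only a partial answer to Ringel's question. We do not reach all imaginary roots, and we do not consider his further prediction that an imaginary root has more than one tree module.

Section 1 contains the definitions. In Section 2 we show that generic indecomposability passes to the zero set of an invariant function, and in Section 3 we recall Belitskii's reduction of matrices. In Section 4 we apply these two tools to the variety of the representations $eX$, which is usually singular. We obtain a tree module, whose dimension may be smaller than $\gamma$ on $J$. In Section 5 we construct tree modules for real roots. In Section 6 we attach them to the tree of Section 4 and prove the theorem.

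\section{Notation and definitions}

\subsection{Representations}
Let $I$ be the set of vertices of $Q$. An arrow $a$ goes from $sa$ to $ta$. Paths are written from left to right, and for $p=a_0\cdots a_r$ we set $X_p=X_{a_r}\cdots X_{a_0}$. We denote by $S_i$ the simple representation at $i$ and by $e_i$ its dimension vector. The spaces $\Hom(X,Y)$ and $\Ext(X,Y)$ are the kernel and the cokernel of
\[
\bigoplus_i\Hom(X_i,Y_i)\longrightarrow\bigoplus_a\Hom(X_{sa},Y_{ta}),\qquad f\longmapsto(f_{ta}X_a-Y_af_{sa}).
\]
We call the elements of the second space cochains. When $X=Y$ we write $[f,X]$ for the image of $f$. The Euler form is $\langle\alpha,\beta\rangle=\sum_i\alpha_i\beta_i-\sum_a\alpha_{sa}\beta_{ta}$. We set $(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$ and $s_i\alpha=\alpha-(\alpha,e_i)e_i$. A brick is a representation with endomorphism ring $\mC$, and a Schur root is the dimension vector of a brick.

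\subsection{Forests}
A \emph{forest over $Q$} is a finite quiver $\Gamma$, whose underlying graph has no cycles, together with a morphism $\Gamma\to Q$. It defines a representation $Z(\Gamma)$. The vertices over $i$ are a basis of $Z(\Gamma)_i$, and an arrow $a$ sends a vertex $y$ to the sum of the targets of the edges over $a$ which start at $y$. If $\Gamma$ is connected, $Z(\Gamma)$ is called a \emph{tree module}.

\subsection{The contracted quiver}
A \emph{route} is a path of positive length whose ends are outside $J$ and whose other vertices are in $J$. Let $Q'$ be the quiver with vertex set $I\setminus J$ and with the routes as arrows. For a representation $X$ of $Q$, the spaces $X_i$, $i\notin J$, and the maps $X_p$ form the representation $eX$ of $Q'$.

Fix a dimension vector $\gamma$, and for $i\notin J$ a space $V_i$ with an ordered basis $B_i$ of cardinality $\gamma_i$. Let $\Rep(Q')$ be the space of representations of $Q'$ on the $V_i$. A \emph{position} is a triple $(u,p,h)$, where $p$ is a route and $u$, $h$ are basis vectors at its source and at its target. The entry of $Y\in\Rep(Q')$ in this position is the coefficient of $h$ in $Y_pu$.

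Let $j\in J$. An \emph{entrance} to $j$ is a pair $(q,u)$, where $q$ is a path ending at $j$ of which exactly the first vertex is outside $J$, and $u$ is a basis vector at that vertex. \emph{Exits} $(q',h)$ from $j$ are defined dually. The \emph{Hankel matrix} $H_j(Y)$ has rows indexed by the entrances and columns indexed by the exits, and its entries are those of $Y$ in the positions $(u,qq',h)$. As in the realization theory of linear systems, $H_j(eX)$ factors through $X_j$, so
\begin{equation}\label{eq:hankel}
\rank H_j(eX)\le\dim X_j .
\end{equation}

\section{Specialization of indecomposable representations}

We call a locally closed subvariety of $\Rep(Q')$ \emph{good} if the general point of each of its irreducible components is indecomposable.

\begin{lem}\label{lem:special}
Let $\calW\subset\Rep(Q')$ be good. Let $G\subset\prod GL(V_i)$ be a closed connected subgroup which preserves $\calW$ and contains $\Aut(Y)$ for all $Y\in\calW$. Then the common zero set of finitely many $G$-invariant regular functions on $\calW$ is good.
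\end{lem}

\begin{proof}
Irreducible components are $G$-stable. So by induction we may assume that $\calW$ is irreducible and that there is a single function $f\ne0$. Suppose that the general point of some component of $f^{-1}(0)$ is decomposable. Let $\Delta$ be a prime divisor over this component in the normalization $\widetilde\calW$, on which $G$ also acts.

A decomposable point is fixed by a one-parameter subgroup of $G$ whose weights on $\bigoplus V_i$ are exactly $0$ and $1$. This subgroup also fixes the finitely many preimages of the point in $\widetilde\calW$. Up to conjugacy $G$ has only finitely many such subgroups, since a maximal torus contains finitely many. Hence there are one of them, $\rho$, and a component $F$ of $\Delta^\rho$, such that $GF$ is dense in $\Delta$.

Choose $y\in F$ general. Then $\widetilde\calW$ and $\Delta$ are smooth at $y$, no other component of the zero set of $f$ contains $y$, and by generic smoothness
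\[
T_y\Delta=\operatorname{Lie}(G)\,y+T_yF .
\]
If $f$ vanishes to order $n$ along $\Delta$, its leading term is a nonzero $\rho$-invariant element of the $n$-th power of the conormal line at $y$. So $\rho$ acts trivially on this line.

The fixed locus $\widetilde\calW^\rho$ is smooth at $y$, with tangent space $(T_y\widetilde\calW)^\rho$. This space contains $T_yF$ and is not contained in $T_y\Delta$. Therefore $G\times\widetilde\calW^\rho\to\widetilde\calW$ is a submersion at $(1,y)$. The general point of $\calW$ is then decomposable, a contradiction.
\end{proof}

\section{Reduction of matrices}\label{sec:red}

This section is a version of Belitskii's algorithm \cite{Be,Se}, arranged so as to keep track of a forest.

\subsection{States}
For a set $\Sigma$ of positions, let $M_\Sigma\subset\Rep(Q')$ be the subspace of the representations which vanish on $\Sigma$. We call $\Sigma$ \emph{closed} if $(u,p,h)\in\Sigma$, $u'\le u$ and $h'\ge h$ imply $(u',p,h')\in\Sigma$.

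\begin{dfn}
A \emph{state} is a triple $(\Gamma,\Sigma,A)$ as follows.
\begin{enumerate}
\item $\Gamma$ is a forest over $Q$ whose set of vertices over $i\notin J$ is $B_i$, and every component meets some $B_i$. The components are divided into \emph{classes}. Those in one class are numbered copies of the same tree over $Q$. The copies of one vertex form a \emph{block}. A block in $B_i$ is an interval, ordered by the numbering of the copies.
\item $\Sigma$ is closed, and it is a union of \emph{rectangles} $U\times\{p\}\times H$, where $U$ and $H$ are blocks.
\item $A=A_0\oplus A_+$ is a subalgebra of $\prod\End(V_i)$. Here $A_0$ is the product of one matrix algebra for each class, acting on the copies, and $A_+$ consists of strictly block upper triangular matrices.
\item With $Y^0=eZ(\Gamma)$ we have $[g,Y^0]\in M_\Sigma$ for all $g\in A$.
\end{enumerate}
We set $\calA=Y^0+M_\Sigma$.
\end{dfn}

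The algebra $A_0$ commutes with $Y^0$, the space $M_\Sigma$ is an $A$-bimodule, and the connected group $A^\times$ preserves $\calA$.

\subsection{One step}\label{ssec:step}
Let $R=U\times\{p\}\times H$ be a rectangle disjoint from $\Sigma$ such that $\Sigma'=\Sigma\cup R$ is closed. Put $m=|U|$ and $n=|H|$. For $Y\in\calA$ let $D(Y)\in\Hom(\mC^m,\mC^n)$ be the part of $Y-Y^0$ in $R$. For $g\in A_+$ let $\delta(g)$ be the part of $[g,Y^0]$ in $R$.

We have $A_+M_\Sigma+M_\Sigma A_+\subset M_{\Sigma'}$, so $1+g$ acts on $D(Y)$ as the translation by $\delta(g)$. The map $\delta$ is a homomorphism of $A_0$-bimodules with simple target, hence it is zero or surjective. There are three cases, and in each we specify a normal form $D$.

\begin{enumerate}
\item[(i)] $\delta$ is surjective. Then $A^\times$ is transitive on the matrices $D(Y)$, and we take $D=0$.
\item[(ii)] $\delta=0$, and $U$, $H$ belong to different classes. Then $A^\times$ acts through $GL_m\times GL_n$. Given $k\le\min(m,n)$, we let $D$ send the last $k$ vectors of $U$, in order, to the first $k$ vectors of $H$, and kill the others.
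\item[(iii)] $\delta=0$, and $U$, $H$ belong to the same class. Then $A^\times$ acts through $GL_m$ by conjugation. Given $k<m$, we let $D$ act on the basis by
\[
m\mapsto m-1\mapsto\dots\mapsto m-k+1\mapsto1
\]
and kill $1,\dots,m-k$. For $k=0$ this means $D=0$.
\end{enumerate}

Let $\calA'=\{Y\in\calA: D(Y)=D\}$ and
\[
A'=\{g_0+g_+\in A:[g_0,D]+\delta(g_+)=0\}.
\]
The stabilizer of $D$ is $A'^\times$, and $\End(Y)\cap A\subset A'$ for all $Y\in\calA'$.

Suppose that, for each nonzero entry $(u,h)$ of $D$, we join the components of $u$ and $h$ by a new segment, always in the same way. We obtain a forest $\Gamma'$. In case (ii) its new classes consist of the first $m-k$ copies, the $k$ joined pairs, and the last $n-k$ copies. In case (iii) with $k>0$ they consist of the joined chain and of the copies $2,\dots,m-k$.

\begin{lem}\label{lem:step}
If $eZ(\Gamma')\in\calA'$, then $(\Gamma',\Sigma',A')$ is a state, with affine space $\calA'$.
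\end{lem}

\begin{proof}
Conditions (1), (2) and (4) follow from the construction. If $D=0$, then $A'=A_0\oplus\ker\delta$. Otherwise $A'=C\oplus A_+$, where $C$ is the centralizer of $D$ in $A_0$.

In case (ii), an element of $C$ preserves the kernel and the image of $D$, and induces the same map on the coimage and on the image. In case (iii), it preserves the flag $\operatorname{Im}D^k\subset\ker D\subset\ker D^2\subset\cdots$, and it acts by one scalar on the successive quotients which come from the long Jordan block. In both cases $C$ is upper triangular for the new blocks. Its block diagonal part is the algebra $A'_0$ of the new classes, which is contained in $C$. This proves (3).
\end{proof}

\begin{prp}\label{prp:dense}
Let $0=X^0\subset\dots\subset X^n=X$ be subrepresentations such that each $X^k/X^{k-1}$ is supported at a single vertex. Let $M$ be the space of the representations on the spaces $X_i$ which map each $X^k$ into $X^{k-1}$. If the orbit $\calO$ of $X$ under the stabilizer of the flag is open in $M$, then $X\simeq Z(\Gamma)$ for a forest $\Gamma$.
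\end{prp}

\begin{proof}
Take $J=\varnothing$ and bases adapted to the flag. Start from the forest without edges, with one class for each $X^k/X^{k-1}$, from the algebra $A$ of the flag, and from $M_\Sigma=M$.

We keep the property that $\calO\cap\calA$ is a dense orbit of $A^\times$. Case (iii) cannot occur, because $\Tr D(Y)$ would be a nonconstant invariant. In case (ii) take $k=\min(m,n)$ and use the edges $u\to h$ as segments. In cases (i) and (ii) the orbit of $D$ is dense. So $\calO\cap\calA'$ is nonempty, it is open in $\calA'$, and it is a single orbit of $A'^\times$. When $\Sigma$ contains all positions, we have $\calA=\{Z(\Gamma)\}$.
\end{proof}

\section{A tree module with indecomposable contraction}

We call a representation $Z$ \emph{$J$-reduced} if $\Hom(Z,S_j)=\Hom(S_j,Z)=0$ for all $j\in J$.

\begin{prp}\label{prp:core}
Suppose that $eX$ is a brick for some $X$ of dimension $\gamma$. Then there is a $J$-reduced tree module $Z$ such that $eZ$ is indecomposable, $\dim Z_i=\gamma_i$ for $i\notin J$, and $\dim Z_j\le\gamma_j$ for $j\in J$.
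\end{prp}

Let $\calV\subset\Rep(Q')$ be the closure of the set of all $eX$ with $\dim X=\gamma$. It is irreducible and contains a brick, so it is good. By \eqref{eq:hankel} we have $\rank H_j\le\gamma_j$ on $\calV$. Adding simple summands, we see that $\calV$ also contains $eZ$ whenever $\dim Z_j\le\gamma_j$ for all $j\in J$.

We shall run the reduction inside $\calV$. For this we must know which matrices $D(Y)$ occur. This is a minimal rank completion problem, of the kind solved for one matrix in \cite{Wo}, but here all the $H_j$ have to be completed simultaneously.

\subsection{Marked states}
Order the arrows of $Q$ totally, and the paths lexicographically. We shall compare two routes, or the paths of two entrances to the same vertex, or those of two exits from the same vertex. In none of these cases is one path a proper initial part of the other. Order the entrances $(q,u)$ first by $q$ and then by $u$. Order the exits $(q',h)$ first by $q'$ and then by the opposite of the order on $h$.

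We treat the routes in increasing order. Thus $\Sigma$ will always consist of all positions of the routes smaller than some route $p$, together with a closed set of positions of $p$. It follows that in each matrix $H_j$ the set $\Sigma$ is a \emph{staircase}: together with a cell it contains all the cells whose row and column are not later.

\begin{dfn}
A state is \emph{marked} if $\Gamma$ has at most $\gamma_j$ vertices over each $j\in J$, and if for each vertex $y$ over $J$ one incoming and one outgoing edge are chosen, in the same way on all copies, subject to the conditions below. Following the chosen incoming edges backwards from $y$ gives an entrance $\ent(y)$, and following the chosen outgoing edges gives an exit $\out(y)$.
\begin{enumerate}
\item[(a)] The maps $\ent$ and $\out$ are injective.
\item[(b)] The cell $(\ent(y),\out(y))$ belongs to $\Sigma$.
\item[(c)] Every entrance given by a directed path of $\Gamma$ ending at $y$ is $\ge\ent(y)$. Every exit given by a directed path starting at $y$ is $\ge\out(y)$.
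\end{enumerate}
\end{dfn}

Fix a marked state, put $Z=Z(\Gamma)$, and let $R=U\times\{p\}\times H$ be the next rectangle. Write $p=a_0\cdots a_r$, with vertices $j_0,\dots,j_{r+1}$.

For $u\in U$, let $l\le r$ be maximal such that $(a_0\cdots a_{l-1},u)=\ent(y)$ for some vertex $y=y(u)$. The value $l=0$ is allowed, with $y(u)=u$. For $h\in H$, let $l'>l$ be minimal such that $(a_{l'}\cdots a_r,h)=\out(z)$ for some vertex $z=z(h)$. The value $l'=r+1$ is allowed, with $z(h)=h$. The numbers $l$ and $l'$ do not depend on $u$ and $h$. Set
\[
s=\min_{l<t<l'}\,(\gamma_{j_t}-\dim Z_{j_t}),
\]
with $s=\infty$ if $l'=l+1$.

\begin{lem}\label{lem:completion}
\begin{enumerate}
\item The matrices $D(Y)$, for $Y\in\calV\cap\calA$, are exactly the matrices of rank at most $s$.
\item Let $D$ be a normal form of rank at most $s$. For each nonzero entry $(u,h)$ of $D$, add to $\Gamma$ a directed segment from $y(u)$ to $z(h)$ over $a_l\cdots a_{l'-1}$, with new interior vertices. This gives a marked state $(\Gamma',\Sigma',A')$.
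\end{enumerate}
\end{lem}

\begin{proof}
\emph{First step: all matrices of rank at most $s$ occur.}
Regard a matrix $D$ of rank $k\le s$ as a map from the span of $y(U)$ to the span of $z(H)$. Add a summand $\mC^k$ to $Z_{j_t}$ for each $l<t<l'$, and factor $D$ through these summands along $a_l\cdots a_{l'-1}$. If $l'=l+1$, simply add $D$ to $Z_{a_l}$. We get a representation $Z'$ with $eZ'\in\calV$.

Each term of $eZ'-eZ$ comes from a directed path of $\Gamma$ from some $u'$ to some $y(u)$, followed by the new maps, followed by a directed path of $\Gamma$ from some $z(h)$ to some $h'$. By (c) its route is $\ge p$, and if the route is $p$ then $u'\ge u$ and $h'\le h$. Since $(u,p,h)\notin\Sigma$, we conclude that
\begin{equation}\label{eq:new}
\text{the position of a new term is never in }\Sigma .
\end{equation}
If this position is in $R$, then $u'$ and $u$ are in the same block and in the same component, so $u'=u$. Similarly $h'=h$. Hence $eZ'\in\calA$ and $D(eZ')=D$.

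\emph{Second step: no other matrix occurs.}
Let $j=j_t$ with $l<t<l'$. We have $H_j(Y^0)=\sum_y\rho_y\sigma_y$, summed over the vertices $y$ over $j$. Here the column $\rho_y$ counts the directed paths which end at $y$, and the row $\sigma_y$ counts those which start at $y$. By (c) their first nonzero entries are at $\ent(y)$ and $\out(y)$, and they are equal to $1$.

By (a) there are a lower unitriangular matrix $L$ and an upper unitriangular matrix $L'$ such that $\Pi=LH_j(Y^0)L'$ has entries $1$ in the cells $(\ent(y),\out(y))$ and $0$ elsewhere. By (b) these cells are in $\Sigma$. By the choice of $l$ and $l'$, none of them is in a row or in a column of $R$.

Let $Y\in\calV\cap\calA$. As $\Sigma$ and $\Sigma'$ are staircases, $LH_j(Y)L'$ agrees with $\Pi$ on $\Sigma$, and its part in $R$ has the same rank as $D(Y)$. Its row $\ent(y)$ has the first nonzero entry in the column $\out(y)$. The rows which meet $R$ vanish before $R$, so their span contains $\rank D(Y)$ vectors whose first nonzero entries are in distinct columns of $R$. All these vectors are linearly independent. Thus
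\[
\dim Z_j+\rank D(Y)\le\rank H_j(Y)\le\gamma_j ,
\]
which proves (1).

\emph{Third step: the new state is marked.}
For a normal form we can take $Z'=Z(\Gamma')$ in the first step, so Lemma \ref{lem:step} applies. At each new vertex choose its two edges. Condition (a) holds by the choice of $l$ and $l'$. Condition (b) holds because the new cells are in $R$. For a new vertex, (c) follows from (c) for $y(u)$ and $z(h)$.

Let $y$ be an old vertex, and consider a directed path ending at $y$ which gives an entrance $\epsilon$ and uses a new segment. Continue it along the chosen outgoing edges. By \eqref{eq:new} we have $(\epsilon,\out(y))\notin\Sigma$, while $(\ent(y),\out(y))\in\Sigma$. Since $\Sigma$ is a staircase, $\epsilon>\ent(y)$. The argument for exits is the same.
\end{proof}

\subsection{Proof of Proposition \ref{prp:core}}
We construct marked states such that
\begin{equation}\label{eq:inv}
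\calV\cap\calA\text{ is good},\qquad \End(Y)\subset A\ \text{ for all }Y\in\calA .
\end{equation}
At the beginning $\Gamma$ has no edges and no vertices over $J$, the blocks are the sets $B_i$, $\Sigma=\varnothing$ and $A=\prod\End(V_i)$. We saw in \ref{ssec:step} that the second condition is preserved by every step.

In case (ii) take $k=\min(m,n,s)$. In cases (i) and (ii), Lemma \ref{lem:completion} shows that
\[
\calU=\{Y\in\calV\cap\calA: D(Y)\in A^\times\cdot D\}
\]
is open in $\calV\cap\calA$, so it is good.

In case (iii) take $k=\min(m-1,s)$. The coefficients of the characteristic polynomial of $D(Y)$ are $A^\times$-invariant. By Lemma \ref{lem:special}, the locus in $\calV\cap\calA$ where $D(Y)$ is nilpotent is good. The orbit of $D$ is the set of nilpotent matrices of rank at most $s$ whose $k$-th power is not zero. So $\calU$ is open in this locus, and it is again good.

In all cases $\calU$ is a homogeneous bundle over $A^\times/A'^\times$ with fibre $\calV\cap\calA'$. Both groups are connected, so the components of $\calU$ are the sets $A^\times F$, where $F$ is a component of the fibre. Hence the fibre is good, and Lemma \ref{lem:completion} gives the next marked state.

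When $\Sigma$ contains all positions we have $\calV\cap\calA=\{eZ\}$, with $Z=Z(\Gamma)$. So $eZ$ is indecomposable. Every component of $\Gamma$ meets some $B_i$, hence $\Gamma$ is connected.

Finally, by (a) and (c) the columns $\rho_y$ at any $j\in J$ are linearly independent, and so are the rows $\sigma_y$. Thus $Z_j$ is spanned by the images of the incoming arrows, and the outgoing arrows have no common kernel. This means that $Z$ is $J$-reduced. \qed

\section{Real roots}

For a positive real root there is a unique indecomposable representation \cite{Ka1,Ka2}. We need the following fact, for any quiver without oriented cycles.

\begin{prp}\label{prp:real}
An indecomposable representation whose dimension vector is a real root is a tree module.
\end{prp}

\subsection{Nil representations}
Let $N(X,Y)$ be the space of the families of maps $\phi_a:X_{ta}\to Y_{sa}$ such that
\[
\sum_{ta=i}Y_a\phi_a=\sum_{sa=i}\phi_aX_a\qquad\text{for all }i .
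\]
The pairing $\sum_a\Tr(\phi_a\zeta_a)$ identifies it with the dual of $\Ext(Y,X)$. These spaces are stable under composition with homomorphisms on either side.

For $\phi\in N(X,X)$ and a subrepresentation $T\subset X$, let $\phi(T)$ be the subrepresentation generated by the spaces $\phi_a(T_{ta})$. This operation commutes with sums of subrepresentations. A \emph{word} is a composition of such operations. We call $X$ \emph{nil} if all words of some fixed length send $X$ to $0$.

We use three facts from \cite{CB} on the deformed preprojective algebra $\Pi^\lambda$. Its modules are the representations $X$ of $Q$ together with maps $x^*_a:X_{ta}\to X_{sa}$ such that $\sum_{ta=i}X_ax_a^*-\sum_{sa=i}x_a^*X_a=\lambda_i$.
\begin{itemize}
\item An indecomposable $X$ with $\lambda\cdot\dim X=0$ extends to a $\Pi^\lambda$-module.
\item The dimension vector of a simple $\Pi^\lambda$-module is a root $\beta$ with $\lambda\cdot\beta=0$.
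\item If this root is real, it determines the simple module.
\end{itemize}

\begin{lem}\label{lem:nil}
If $X$ is indecomposable and $\alpha=\dim X$ is a real root, then $X$ is nil.
\end{lem}

\begin{proof}
\emph{First step: for each nonempty word $c$, some power of $c$ kills $X$.}
Choose $\lambda\in\mC^I$ whose annihilator in $\mZ^I$ is $\mZ\alpha$, and extend $X$ to a $\Pi^\lambda$-module $(X,x^*)$. The only positive root in $\mZ\alpha$ is $\alpha$. So all $\Pi^\lambda$-modules of dimension $n\alpha$ have the same semisimplification.

Let $c=\phi^n\circ\dots\circ\phi^1$. On $X\otimes\mC^n$ put $\Phi=\sum_k\phi^k\otimes E_{k+1,k}$, where the $E_{k+1,k}$ are matrix units with indices modulo $n$. For every $t\in\mC$, the pair $(X\otimes\mC^n,\,x^*\otimes1+t\Phi)$ is a $\Pi^\lambda$-module. Hence its traces along closed paths of the double quiver do not depend on $t$.

A closed path of positive length contains a reversed arrow. Taking the leading coefficient in $t$, we see that its trace on $(X\otimes\mC^n,\Phi)$ is zero. So the paths of positive length span a nilpotent algebra of operators on this representation, and the claim follows.

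\emph{Second step.}
We argue as in Levitzki's theorem on nil semigroups. Let $K$ be the largest subrepresentation killed by all sufficiently long words, and suppose $K\ne X$. Let $T\supsetneq K$ be minimal among the subrepresentations stable under all $\phi$. There are nonempty words $c$ with $c(T)\not\subset K$. Choose one for which $c(T)+K$ has minimal dimension.

The sum of $K$ and of all the $bc(T)$, where $b$ is a possibly empty word, is stable, so it equals $T$. Hence $cbc(T)\not\subset K$ for some $b$. Since $cbc(T)\subset c(T)$, minimality gives $cbc(T)+K=c(T)+K$. Then no power of $cb$ kills $X$, against the first step.
\end{proof}

\begin{lem}\label{lem:peel}
Let $X\ne0$ be nil. Then there is an exact sequence
\[
0\to Y\to X\to S\to0,
\]
with $S\ne0$ supported at one vertex and with class $\xi$, such that
\begin{enumerate}
\item every homomorphism $Y\to X$ has image in $Y$;
\item $\Ext(S,Y)=\End(Y)\,\xi+\xi\End(S)$;
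\item $Y$ is nil.
\end{enumerate}
\end{lem}

\begin{proof}
For a vertex $i$, consider the span in $X_i$ of the images of the maps $X_a$ with $ta=i$, and of the maps $\phi_a$ with $sa=i$ and $\phi\in N(X,X)$. As $X$ is nil and $Q$ has no oriented cycles, this span is a proper subspace for some $i$. Call it $Y_i$, and put $Y_k=X_k$ for $k\ne i$. Then $Y$ is a subrepresentation and $N(X,X)=N(X,Y)$. We call this space $N$.

(1) Let $g\in\Hom(Y,X)$. For $\phi\in N$ we have $g\phi\in N(X,X)$, so $g\phi$ takes values in $Y$. Also $g_iX_a=X_ag_{sa}$ for $ta=i$. Thus $g(Y_i)\subset Y_i$.

(2) The image of $\Ext(S,X)\to\Ext(X,X)$ is orthogonal to $N$, so it is zero. Hence $\Ext(S,X)=\Hom(Y,X)\,\xi$. Now use (1) and $\Ext(S,X)=\Ext(S,Y)/\xi\End(S)$.

(3) We claim that $N(Y,Y)$ is spanned by the elements $\phi g$, with $\phi\in N$ and $g\in\End(Y)$. Let $\zeta\in\Ext(Y,Y)$ be orthogonal to all of them. Taking $g=1$, we see that $\zeta$ maps to zero in $\Ext(Y,X)$. So $\zeta=\xi c$ with $c\in\Hom(Y,S)$.

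Every $\phi\in N$ is orthogonal to $\End(Y)\,\xi c$ by assumption. It is also orthogonal to $\xi\End(S)\,c$, because these classes vanish in $\Ext(Y,X)$. By (2) we get
\[
\sum_{sa=i}\Tr(c_i\phi_a\eta_a)=0
\]
for every cochain $\eta$ from $S$ to $Y$, so $c_i\phi_a=0$ whenever $sa=i$. The map $c_i$ also kills the images of the arrows ending at $i$. Therefore $c=0$, which proves the claim.

Since $\End(Y)N\subset N$, a word in the elements $\phi g$ is an endomorphism of $Y$ followed by a word of the same length in elements of $N$. So $Y$ is nil.
\end{proof}

\subsection{Proof of Proposition \ref{prp:real}}
By Lemma \ref{lem:nil} we can apply Lemma \ref{lem:peel} repeatedly. We obtain a flag $0=X^0\subset\dots\subset X^n=X$. By (1), every endomorphism of $X^k$ preserves the flag of $X^k$.

Let $A$ be the algebra of the flag and let $M$ be as in Proposition \ref{prp:dense}. We show by induction on $n$ that $g\mapsto[g,X]$ maps $A$ onto $M$. Put $Y=X^{n-1}$ and $S=X/Y$. By induction, an element of $M$ is congruent modulo $[A,X]$ to a cochain from $S$ to $Y$. The elements of $A$ which go from $S$ to $Y$ give all coboundaries. The endomorphisms of $Y$ and of $S$, extended by zero, belong to $A$, and by (2) they give all classes in $\Ext(S,Y)$.

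So the orbit of $X$ is open in $M$, and $X\simeq Z(\Gamma)$ by Proposition \ref{prp:dense}. The forest is connected because $X$ is indecomposable. \qed

\section{The action of the parabolic subgroup}

The idea of this section is to let $W_J$ act separately on branches attached to a fixed tree. It imitates the splitting of the framing of a quiver variety into lines by means of a torus action \cite{Na}.

\subsection{Attaching branches}
Let $Z=Z(\Gamma)$ be a $J$-reduced tree module of dimension $\beta$, with $eZ$ indecomposable. For $j\in J$, the space $\Ext(Z,S_j)$ is spanned by the cochains given by an arrow $a$ with $ta=j$ and a vertex $y$ of $\Gamma$ over $sa$. Choose a basis of this form, and call its elements the \emph{incoming slots} at $j$. Dually, choose a basis of $\Ext(S_j,Z)$ made of pairs $(a,y)$ with $sa=j$ and $y$ over $ta$, the \emph{outgoing slots} at $j$. Since $Z$ is $J$-reduced, their numbers are $-\langle\beta,e_j\rangle$ and $-\langle e_j,\beta\rangle$.

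For a slot $\sigma=(a,y)$ at $j=j(\sigma)$, let $Q_\sigma$ be the full subquiver on $J$, together with a new vertex $\infty$ and one new arrow. This arrow is $\infty\to j$ if $\sigma$ is incoming, and $j\to\infty$ if it is outgoing.

\begin{lem}\label{lem:attach}
For each slot $\sigma$ let $T_\sigma$ be an indecomposable tree module of $Q_\sigma$, of dimension $e_\infty+\nu_\sigma$ with $\nu_\sigma\in\mN^J$. Then $Q$ has an indecomposable tree module of dimension $\beta+\sum_\sigma\nu_\sigma$.
\end{lem}

\begin{proof}
For $\sigma=(a,y)$, identify the vertex of $T_\sigma$ over $\infty$ with $y$, and the new arrow with $a$. We obtain a tree over $Q$. Let $X$ be its representation. A directed path cannot leave an incoming branch or enter an outgoing one, so $eX=eZ$. Therefore, if $X$ is decomposable, it has an indecomposable summand $C$ supported on $J$. Let $\iota:C\to X$ and $\pi:X\to C$ satisfy $\pi\iota=1$.

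On representations supported on $J$ the functor $\Hom(-,Z)$ vanishes, so $\Ext(-,Z)$ is exact. The outgoing slots define a natural map
\[
\bigoplus_{\sigma\text{ outgoing}}C_{j(\sigma)}^*\longrightarrow\Ext(C,Z).
\]
It is bijective on simple representations, and hence on all of them.

Write $\iota_0$ and $\iota_\sigma$ for the components of $\iota$ in $Z$ and in the branches. For $\sigma$ outgoing, let $\eta_\sigma$ be the linear form by which the new arrow acts in $T_\sigma$. The equations for $\iota$ say that the cochain defined by the forms $\eta_\sigma\iota_\sigma$ is the coboundary of $\iota_0$. Hence all the $\eta_\sigma\iota_\sigma$ vanish. Then $\iota_0$ is a homomorphism, so it is zero. It follows that each $\iota_\sigma$, incoming or outgoing, is a homomorphism $C\to T_\sigma$ of representations of $Q_\sigma$.

Dually, the components $\pi_\sigma$ are homomorphisms $T_\sigma\to C$. We have $\sum\pi_\sigma\iota_\sigma=1$ in the local ring $\End(C)$, so $C$ is a summand of some $T_\sigma$. This is impossible, because $T_\sigma$ is indecomposable and is not zero at $\infty$.
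\end{proof}

\subsection{Proof of Theorem \ref{teo:main}}
Let $Z$ be given by Proposition \ref{prp:core}, and put $\beta=\dim Z$.

\emph{First step: we restore the dimension $\gamma$.}
For each incoming slot $\sigma$ we choose a set $P_\sigma$ of paths in $J$ which start at $j(\sigma)$. It must be closed under taking initial parts, and it may be empty. We want the total number of chosen paths ending at $j$ to be $\gamma_j-\beta_j$.

Treat the vertices in an order compatible with the arrows. When we reach $j$, the available paths are the trivial ones and the prolongations by one arrow of the paths already chosen. Their number is
\[
-\langle\beta,e_j\rangle+\sum_{ta=j}(\gamma_{sa}-\beta_{sa})
=\gamma_j-\beta_j-\langle\gamma,e_j\rangle\ \ge\ \gamma_j-\beta_j ,
\]
so the choice is possible. Let $\nu_\sigma$ count the ends of the paths in $P_\sigma$, and put $\nu_\sigma=0$ for the outgoing slots. Then $\gamma=\beta+\sum\nu_\sigma$.

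\emph{Second step: we reflect the branches.}
Write $w(e_\infty+\nu_\sigma)=e_\infty+\nu_\sigma^w$, for the action of $W_J$ on the root lattice of $Q_\sigma$. There are $-(\beta,e_j)$ slots at $j$, so $(\beta,e_j)$ is the sum over all $\sigma$ of the numbers $(e_\infty,e_j)$ computed in $Q_\sigma$. By induction on the length of $w$ we get
\[
w\gamma=\beta+\sum_\sigma\nu^w_\sigma .
\]

\emph{Third step: the reflected branches are trees.}
Consider the universal cover of the component of $Q_\sigma$ which contains $\infty$. By construction, $e_\infty+\nu_\sigma$ is the image of the characteristic vector of a finite subtree of the cover, and this vector is a real root.

The reflection $s_j$ lifts to the product of the commuting reflections at the vertices over $j$. Only finitely many of them move a given vector. So $e_\infty+\nu_\sigma^w$ is the image of a real root of a finite subquiver of the cover. This root is positive, since it has a coordinate $1$ over $\infty$.

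By Proposition \ref{prp:real} it is the dimension vector of an indecomposable tree module. The push-down of this module to $Q_\sigma$ is a tree module, and it is indecomposable because push-down from the universal cover preserves indecomposability (\cite[Lemma 3.5]{Ga}, see also \cite[\S2]{We2}). Lemma \ref{lem:attach} concludes the proof. \qed

\subsection{Proof of Corollary \ref{cor:main}}
The inequalities say that $\gamma_j\le\sum_{ta=j}\gamma_{sa}$ and $\gamma_j\le\sum_{sa=j}\gamma_{ta}$. So the general representation $X$ of dimension $\gamma$ is $J$-reduced, and it is a brick. As there are no oriented cycles, $X_j$ is identified with the image of the linear map defined by $H_j(eX)$, compatibly with the arrows. Therefore $\End(eX)=\End(X)=\mC$, and Theorem \ref{teo:main} applies. \qed

\begin{oss}\label{oss:example}
The loss of dimension in Proposition \ref{prp:core} cannot be avoided. Let $Q$ have a source, a sink, and two further vertices which form $J$. Suppose that each of these receives two arrows from the source and sends two arrows to the sink. The vector $\gamma=(1,1,1,1)$ satisfies the hypotheses of Corollary \ref{cor:main}. However, a $J$-reduced representation of this dimension has at least four nonzero coefficients, so it is not a tree module.
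\end{oss}

\begin{oss}
Any connected acyclic quiver occurs as $J$ for an imaginary root supported on the whole of $Q$. Attach two new sources and two new sinks to each of its vertices, and let $\gamma$ be $2$ on $J$ and $1$ elsewhere. This vector is indivisible and lies in the fundamental region, so it is a Schur root \cite{Ka2}, and Corollary \ref{cor:main} applies. If $J$ is a tree then so is $Q$, and nothing is gained by passing to the universal cover of $Q$. If $j$ has both a predecessor and a successor in $J$, then $S_j$ is a summand of the general representation of dimension $s_j\gamma$, so already this root is not a Schur root.
\end{oss}

\begin{oss}
The method stops when $eX$ is decomposable. In particular, Corollary \ref{cor:main} does not allow reflections at a source or a sink of $Q$ which lies in the support of $\gamma$. This is why we do not obtain the orbit under the whole Weyl group.
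\end{oss}

\end{document}
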